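\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\eunif}{\eps_{\mathrm{unif}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof for large-diffusion dynamics]
{Large diffusion in a planar Neumann heat equation with exponential source:
a short proof with the exact order of the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $u_t-\eps\Delta u=e^u-1-au$ $(a>1)$ with Neumann conditions on a
smooth bounded planar domain. Seo proved that, for large $\eps$, solutions
starting in an $H^1$ ball of radius $R$ obey the trichotomy of the associated
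ODE. Seo also showed that the diffusivity needed to stabilize all such data
with mean a fixed distance below the unstable equilibrium is
$e^{R^2/(8\pi)}$, up to powers of $R$. We give a short proof of both theorems,
which also removes the powers of $R$. The proof compares the solution with the
linear heat flow in the maximum norm. Its main step is an elementary inequality
of P\'olya--Knopp type for that flow. No energy functional, compactness
argument, or boundary coordinates are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Problem and main results}

Fix a smooth bounded domain $\Om\subset\R^2$ and a number $a>1$, and put
$f(s)=e^s-1-as$. This paper concerns the problem
\begin{equation*}
\left\{
\begin{aligned}
 u_t-\eps\Delta u&=f(u), &&x\in\Om,\quad t>0,\\
 \partial_\nu u&=0, &&x\in\partial\Om,\quad t>0,\\
 u(\cdot,0)&=u_0\in H^1(\Om),
\end{aligned}
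\right.
\tag{$P_\eps$}\label{eq:P}
\end{equation*}
with diffusivity $\eps>0$. The convex function $f$ vanishes at $0$ and at one
point $\xi_a>0$, and it is negative exactly between them. Solutions of
\begin{equation}\label{eq:ODE}
 y'=f(y)
\end{equation}
blow up if they start above $\xi_a$. If they start below $\xi_a$, they tend
to $0$, and they do so exponentially because $f'(0)<0$.

Seo \cite{Seo} showed that large diffusion imposes this picture on
\eqref{eq:P}, uniformly on balls of $H^1(\Om)$, and estimated how large the
diffusion has to be. We give a simpler proof of the two main theorems of
\cite{Seo}, in a sharper form. The notation is
\[
 \ave{u}=\frac1{|\Om|}\int_\Om u\,dx,
 \qquad
 \|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2,
\]
and $\Tmax$ is the lifespan of the $H^1$ solution. Blow-up means
$\Tmax<\infty$.

\begin{theorem}\label{thm:phase}
There is $C_*=C_*(a,\Om)$ such that the following holds for all $R>0$ and
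\[
 \eps>\eps_{\mathrm{dyn}}(R):=C_*\,e^{R^2/(8\pi)}.
\]
Each solution of \eqref{eq:P} with $\|u_0\|_{H^1}\le R$ has exactly one of
these behaviors:
\begin{enumerate}
\item it blows up in finite time;
\item it is global and tends to $0$ exponentially in $H^1(\Om)$ and
      $L^\infty(\Om)$;
\item it is global and tends to $\xi_a$ exponentially in $H^1(\Om)$ and
      $L^\infty(\Om)$.
\end{enumerate}
Blow-up occurs if and only if $\ave{u(t)}>\xi_a$ for some $t<\Tmax$. The data
leading to \textup{(1)}, and those leading to \textup{(2)}, form relatively
open subsets of the ball $\{\|u_0\|_{H^1}\le R\}$.
\end{theorem}

For $\delta\in(0,\xi_a)$, let
\[
 \mathcal A(R,\delta)
 =\{u_0\in H^1(\Om):\ \|u_0\|_{H^1}\le R,\ \ave{u_0}\le\xi_a-\delta\}.
\]
Following \cite{Seo}, let $\eunif(R,\delta)$ be the infimum of the numbers
$\eps_0>0$ such that, for every $\eps>\eps_0$, all solutions with data in
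$\mathcal A(R,\delta)$ are global and tend to $0$ in $H^1(\Om)$ and
$L^\infty(\Om)$.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,\xi_a)$. Then $0<\eunif(R,\delta)<\infty$ for all $R>0$.
There are positive constants $c=c(a,\Om)$ and $C_\delta=C(a,\Om,\delta)$ with
\begin{equation}\label{eq:two-sided}
 c\,e^{R^2/(8\pi)}\le\eunif(R,\delta)\le C_\delta\,e^{R^2/(8\pi)}
 \qquad(R\ge1).
\end{equation}
Thus $\log\eunif(R,\delta)=R^2/(8\pi)+O_{a,\Om,\delta}(1)$ as $R\to\infty$.
\end{theorem}

These statements contain \cite[Theorems~1.1 and~1.2]{Seo}. There the two sides
of \eqref{eq:two-sided} carry the extra factors $R^{-2}$ and $(1+R)^3$, the
bound for $\eps_{\mathrm{dyn}}$ carries the factor $(1+R)^2$, and no rate is
stated in alternative (3).

\subsection{Relation to previous work}

The only earlier proof known to us is that of \cite{Seo}. We keep its plan of
flattening the solution on the diffusive time scale and then comparing with
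\eqref{eq:ODE}. Its mean criterion, its openness argument, and its use of
logarithmic profiles of Moser type \cite{Moser} at a boundary point also
reappear here. No result of \cite{Seo} is assumed. We quote three classical
tools, all of which are used there as well: the Gaussian bound for the Neumann
heat kernel, the mean-zero Moser--Trudinger inequality, and local existence
theory.

The idea of controlling a semilinear heat equation by a time integral of the
maximum of the linear flow is due to Weissler \cite{Weissler}; see also
Robinson and Sier\.z\c{e}ga \cite{RS}. For the source $e^u$ in $\R^N$,
Fujishima and Ioku \cite{FI} identified the critical role of the integrability
of $e^{Nu_0/2}$, and Giraudon and Miyamoto \cite{GM} used the linear flow plus
a constant as a supersolution. Our Lemma~\ref{lem:key} is a heat-flow version
of the P\'olya--Knopp inequality \cite{Knopp},
\[
 \int_0^\infty\exp\Bigl(\frac1s\int_0^s g\Bigr)\,ds
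 \le e\int_0^\infty e^{g(s)}\,ds .
\]
We prove it by the truncation familiar from Marcinkiewicz interpolation;
compare the space-time estimates in Lebesgue spaces in \cite{Giga}.

Testing with the backward heat kernel to prove blow-up goes back to Fujita
\cite{Fujita}; a general version for convex sources is given in \cite{MP}.
That fast diffusion damps the oscillation of a bounded solution is the
principle of Conway, Hoff, and Smoller \cite{CHS}.

\subsection{Strategy of the proof and organization of the paper}

Write $P_s$ for the Neumann heat semigroup.

\emph{Upper bound.} In two dimensions,
\[
 \int_0^1\exp\bigl(\max P_su_0\bigr)\,ds\le C\int_\Om e^{u_0}\,dx .
\]
Hence the source is a small perturbation in $L^\infty$ once $\eps$ is a large
multiple of $e^{R^2/(8\pi)}$. The sharp Moser--Trudinger constant is needed
only for the initial datum. This replaces the gradient bootstrap, the $L^q$
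estimates uniform in $q$, and the optimization $q\downarrow1$ of \cite{Seo}.

\emph{Trichotomy.} The same estimate makes $u$ nearly constant at one time.
If the mean never exceeds $\xi_a$ and the maximum never falls below $\xi_a$,
then $|u-\xi_a|$ is bounded by the oscillation of $u$, which decays by
Gronwall's inequality. This replaces the energy barrier, the nonlinear $L^2$
contraction estimate, and the study of $\omega$-limit sets.

\emph{Lower bound.} We apply Jensen's inequality, with the heat kernel as
weight, to the solution starting from $-4\log(\rho+|x|)$ minus its mean. The
kernel already satisfies the boundary condition, so no test function has to be
constructed.

Section~\ref{sec:prelim} states the classical tools.
Sections~\ref{sec:stab}, \ref{sec:trichotomy}, and~\ref{sec:sharp} carry out
the three steps, and Section~\ref{sec:conclusion} lists two remaining
questions.

\section{Analytical framework}\label{sec:prelim}

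The letter $C$ stands for positive constants depending only on $a$ and $\Om$.
Maxima and minima of functions of $x$ are taken over $\overline\Om$. We use
the seminorm $\osc g=\max g-\min g$ on $C(\overline\Om)$.

\subsection{The Neumann heat flow}

The semigroup $P_s$ has a continuous kernel $p_s(x,y)\ge0$ on
$\overline\Om\times\overline\Om$ with $\int_\Om p_s(x,y)\,dy=1$. For some
$K=K(\Om)\ge1$,
\begin{equation}\label{eq:gauss}
 p_s(x,y)\le\frac Ks\exp\Bigl(-\frac{|x-y|^2}{Ks}\Bigr)
 \qquad(0<s\le1);
\end{equation}
see \cite[Theorem~3.2.9]{Davies}. Let $\lambda$ be the first positive Neumann
eigenvalue of $-\Delta$. After enlarging $K$, we have
\begin{align}
 \|P_sg\|_\infty+\|P_sg\|_{H^1}&\le C(1+s^{-1/2})\|g\|_2
   &&(s>0),\label{eq:smooth}\\
 \|P_sg-\ave g\|_\infty&\le Ke^{-\lambda s}\|g-\ave g\|_2
   &&(s\ge1),\label{eq:mix}\\
 \osc P_sg&\le Ke^{-\lambda s}\osc g
   &&(s\ge0).\label{eq:osc}
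\end{align}
Indeed, \eqref{eq:smooth} follows from $|P_sg|^2\le P_s(g^2)$,
\eqref{eq:gauss}, and the spectral theorem. Writing $P_s=P_1P_{s-1}$ then
gives \eqref{eq:mix}. This implies \eqref{eq:osc} for $s\ge1$, while for
$s\le1$ it suffices that $P_s$ does not increase oscillation.

\subsection{The Moser--Trudinger inequality}

By the theorem of Chang and Yang \cite{ChangYang} (see also \cite{Cianchi}),
$\int_\Om e^{2\pi v^2}dx\le C$ whenever $v\in H^1(\Om)$, $\ave v=0$, and
$\|\nabla v\|_2\le1$. Write $g=\ave g+Gv$ with $G=\|\nabla g\|_2$ and use
$Gv\le2\pi v^2+G^2/(8\pi)$. This gives
\begin{equation}\label{eq:MT}
 \int_\Om e^g\,dx\le C\exp\Bigl(\ave g+\frac{\|\nabla g\|_2^2}{8\pi}\Bigr)
 \qquad(g\in H^1(\Om)).
\end{equation}

\subsection{Local solutions and scalar comparison}

Since $\|e^g-e^h\|_2\le\|g-h\|_4(\|e^g\|_4+\|e^h\|_4)$, inequality
\eqref{eq:MT} shows that $f:H^1\to L^2$ is Lipschitz on bounded sets. The
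standard theory \cite[Sections~3.3--3.5]{Henry} therefore gives a unique
maximal solution
\[
 u\in C([0,\Tmax);H^1)\cap C((0,\Tmax);H^2)\cap C^1((0,\Tmax);L^2),
\]
and for $0\le t_0\le t<\Tmax$,
\begin{equation}\label{eq:mild}
 u(t)=P_{\eps(t-t_0)}u(t_0)+\int_{t_0}^tP_{\eps(t-r)}f(u(r))\,dr .
\end{equation}
If $\Tmax<\infty$, then $u$ is unbounded in $H^1$. If $T<\Tmax$, then data
near $u_0$ have solutions on $[0,T]$, and these depend continuously on the data
in $C([0,T];H^1)$. Note that $u$ is continuous on
$\overline\Om\times(0,\Tmax)$, because $H^2\subset C(\overline\Om)$.

Inserting \eqref{eq:smooth} in \eqref{eq:mild} yields three familiar facts.
\begin{enumerate}
\item[(L1)] If $\|u(t)\|_\infty$ stays bounded as $t\uparrow\Tmax$, then
$\Tmax=\infty$. (Otherwise $u$ would stay bounded in $H^1$.)
\item[(L2)] For $0<t<\Tmax$, the map $u_0\mapsto u(t)$ is continuous from
$H^1$ to $L^\infty$. (Subtract the formulas for two solutions.)
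\item[(L3)] If $u(t)\to z\in\{0,\xi_a\}$ exponentially in $L^\infty$, then the
same holds in $H^1$. (Estimate $u(t)-z$ with $t_0=t-1$, using $f(z)=0$.)
\end{enumerate}

\begin{lemma}\label{lem:decay}
If $\max u(t_0)<\xi_a$ for some $t_0\in(0,\Tmax)$, then $u$ is global and
tends to $0$ exponentially in $H^1(\Om)$ and $L^\infty(\Om)$.
\end{lemma}

\begin{proof}
Let $\underline y$ and $\overline y$ solve \eqref{eq:ODE} with the values
$\min u(t_0)$ and $\max u(t_0)$ at time $t_0$. Both tend to $0$ exponentially.
On compact subintervals of $[t_0,\Tmax)$ the solution $u$ is bounded, so
testing with $(u-\overline y)_+$ and $(\underline y-u)_+$ gives the usual
comparison $\underline y\le u\le\overline y$. Now apply (L1) and (L3).
\end{proof}

\section{Blow-up criteria and quantitative stabilization}\label{sec:stab}

\subsection{Two criteria from Jensen's inequality}

Fix $h_a>\xi_a$ such that $f(s)\ge e^s/2$ for $s\ge h_a$.

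\begin{lemma}\label{lem:jensen}
The solution of \eqref{eq:P} blows up in each of the following cases.
\begin{enumerate}
\item[(i)] $\ave{u(t_0)}>\xi_a$ for some $t_0\in[0,\Tmax)$.
\item[(ii)] $(P_\tau u_0)(x)\ge h\ge h_a$ and $\eps<\tau e^h/2$, for some
$\tau>0$, $x\in\overline\Om$, and $h\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J\in C^1([0,T))$ satisfies $J'\ge f(J)$ and $J(0)>\xi_a$, then $J$
increases, and separation of variables gives
\begin{equation}\label{eq:osgood}
 T\le\int_{J(0)}^\infty\frac{ds}{f(s)}<\infty .
\end{equation}
For (i), take $J(t)=\ave{u(t_0+t)}$. Then $J'=\ave{f(u)}\ge f(J)$ by Jensen's
inequality.

For (ii), suppose that $u$ is global. Put $T=\tau/\eps$ and
$J(t)=(P_{\tau-\eps t}u(t))(x)$ for $0\le t<T$. By \eqref{eq:mild},
\[
 J(t)=(P_\tau u_0)(x)+\int_0^t\bigl(P_{\tau-\eps r}f(u(r))\bigr)(x)\,dr .
\]
The integrand is continuous. It is at least $f(J(r))$ by Jensen's inequality
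for the probability measure $p_{\tau-\eps r}(x,y)\,dy$. So \eqref{eq:osgood}
gives $\tau/\eps\le2e^{-h}$, contrary to the hypothesis.
\end{proof}

\subsection{An exponential estimate for the heat flow}

The pointwise bound $e^{P_sg}\le Ks^{-1}\int_\Om e^g\,dx$ just fails to be
integrable at $s=0$. Truncating $g$ removes the divergence.

\begin{lemma}\label{lem:key}
For every $g\in H^1(\Om)$,
\[
 \int_0^1\exp\bigl(\max P_sg\bigr)\,ds\le eK\int_\Om e^g\,dx .
\]
\end{lemma}

\begin{proof}
Let $k\in\R$ and $0<s\le1$. From $g\le k+(g-k)_+$ and $p_s\le K/s$ we get
$\max P_sg\le k+Ks^{-1}\int_\Om(g-k)_+\,dx$. Therefore
\[
 \bigl|\{s\in(0,1]:\ \max P_sg>k+1\}\bigr|\le K\int_\Om(g-k)_+\,dx .
\]
Multiply by $e^k$ and integrate over $k\in\R$. By Tonelli's theorem, the left
side becomes $\int_0^1\exp(\max P_sg-1)\,ds$. The right side becomes
$K\int_\Om e^g\,dx$, since $\int_\R(b-k)_+e^k\,dk=e^b$ for every $b\in\R$.
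\end{proof}

\subsection{Homogenization in the maximum norm}

The next proposition supplies the upper bounds in both theorems.

\begin{proposition}\label{prop:entry}
For each $\eta\in(0,1]$ there is $B_\eta=B(a,\Om,\eta)$ with the following
property. If $R>0$, $\|u_0\|_{H^1}\le R$, $\ave{u_0}\le\xi_a$, and
$\eps>B_\eta e^{R^2/(8\pi)}$, then
\begin{equation}\label{eq:entry}
 \|u(t_0)-e^{-at_0}\ave{u_0}\|_\infty\le\eta
 \qquad\text{for some }t_0\in(0,\Tmax).
\end{equation}
\end{proposition}

\begin{proof}
Put $S=1+2KR/(\lambda\eta)$ and $t_0=S/\eps$. By \eqref{eq:mix},
\begin{equation}\label{eq:flat}
 \|P_Su_0-\ave{u_0}\|_\infty\le\frac{KR}{\lambda S}\le\frac\eta2 .
\end{equation}
Let $M(s)=(\max P_su_0)_+$. On $(0,1)$ we use Lemma~\ref{lem:key}, and for
$s\ge1$ we have $M(s)\le\xi_a+KR$ by \eqref{eq:mix}. Hence
\[
 I:=\int_0^Se^{M(s)}\,ds
 \le1+eK\int_\Om e^{u_0}\,dx+Se^{\xi_a+KR}
 \le\frac C\eta\,e^{R^2/(8\pi)},
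\]
where the last step uses \eqref{eq:MT} and $(1+R)e^{KR}\le Ce^{R^2/(8\pi)}$.
With this $C$, set $B_\eta=2eC\eta^{-2}$. Then $eI/\eps\le\eta/2$.

Moving the term $-au$ into the linear part of the equation gives
\[
 w(t):=u(t)-e^{-at}P_{\eps t}u_0
 =\int_0^te^{-a(t-r)}P_{\eps(t-r)}\bigl(e^{u(r)}-1\bigr)\,dr .
\]
The function $\|w(t)\|_\infty$ is continuous on $(0,\Tmax)$. It tends to $0$
as $t\downarrow0$ by \eqref{eq:smooth}, because $e^{u(r)}$ is bounded in $L^2$
near $r=0$.

Suppose that $\|w\|_\infty\le1$ on $[0,t]$, where $t\le t_0$ and $t<\Tmax$.
For $0<r\le t$ we then have $u(r)\le1+M(\eps r)$, and so
$|e^{u(r)}-1|\le e^{1+M(\eps r)}$. Since $P_s$ is a contraction on $L^\infty$,
\[
 \|w(t)\|_\infty\le\int_0^te^{1+M(\eps r)}\,dr
 \le\frac{eI}\eps\le\frac\eta2<1 .
\]
By continuity, $\|w(t)\|_\infty\le\eta/2$ for all $t\le t_0$ with $t<\Tmax$.
As $P_{\eps t}u_0$ is bounded in $L^\infty$ away from $t=0$, (L1) gives
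$\Tmax>t_0$. The bound on $w(t_0)$ and \eqref{eq:flat} prove \eqref{eq:entry}.
\end{proof}

\begin{corollary}\label{cor:upper}
For all $R>0$ and $\delta\in(0,\xi_a)$, we have
$\eunif(R,\delta)\le B_\eta e^{R^2/(8\pi)}$ with $\eta=\min\{1,\delta/2\}$.
\end{corollary}

\begin{proof}
Let $u_0\in\mathcal A(R,\delta)$ and $\eps>B_\eta e^{R^2/(8\pi)}$. Since
$\xi_a-\delta>0$, \eqref{eq:entry} gives
$\max u(t_0)\le\xi_a-\delta+\eta<\xi_a$. Apply Lemma~\ref{lem:decay}.
\end{proof}

\section{Oscillation decay and the trichotomy}\label{sec:trichotomy}

Lemmas~\ref{lem:decay} and~\ref{lem:jensen}(i) leave undecided only solutions
whose range contains $\xi_a$ at every positive time. We treat these first.
Set $\Lambda=\max_{|s-\xi_a|\le1}|f'(s)|$.

\begin{lemma}\label{lem:threshold}
Let $\eps\ge2K\Lambda/\lambda$ and $t_0\in(0,\Tmax)$. Assume that
$\osc u(t_0)\le1/(2K)$ and
\[
 \min u(t)\le\xi_a\le\max u(t)\qquad(t_0\le t<\Tmax).
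\]
Then $u$ is global and tends to $\xi_a$ exponentially in $H^1(\Om)$ and
$L^\infty(\Om)$.
\end{lemma}

\begin{proof}
Let $\omega(t)=\osc u(t)$. The hypothesis gives
$\|u(t)-\xi_a\|_\infty\le\omega(t)$. As long as $\omega\le1$, we therefore
have $\osc f(u)\le\Lambda\omega$, and \eqref{eq:mild} and \eqref{eq:osc} yield
\[
 \omega(t)\le\frac12e^{-\lambda\eps(t-t_0)}
 +K\Lambda\int_{t_0}^te^{-\lambda\eps(t-r)}\omega(r)\,dr .
\]
Gronwall's inequality for $e^{\lambda\eps(t-t_0)}\omega(t)$ gives
\[
 \omega(t)\le\frac12e^{-(\lambda\eps-K\Lambda)(t-t_0)}
 \le\frac12e^{-\lambda\eps(t-t_0)/2}.
\]
Thus $\omega$ never reaches $1$, and the estimate holds on all of
$[t_0,\Tmax)$. Facts (L1) and (L3) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Take $C_*=\max\{B_{1/(4K)},\,2K\Lambda/\lambda\}$. At least one of the
following holds:
\begin{enumerate}
\item[(a)] $\ave{u(t)}>\xi_a$ for some $t\in[0,\Tmax)$;
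\item[(b)] $\max u(t)<\xi_a$ for some $t\in(0,\Tmax)$;
\item[(c)] $\ave{u_0}\le\xi_a$, and $\ave{u(t)}\le\xi_a\le\max u(t)$ for all
$t\in(0,\Tmax)$.
\end{enumerate}
By Lemma~\ref{lem:jensen}(i), (a) implies (1). By Lemma~\ref{lem:decay}, (b)
implies (2). In case (c), Proposition~\ref{prop:entry} with $\eta=1/(4K)$
provides a time $t_0>0$ with $\osc u(t_0)\le1/(2K)$, so
Lemma~\ref{lem:threshold} gives (3).

The behaviors (1), (2), and (3) exclude one another. Hence exactly one occurs,
and the three implications are equivalences. In particular, blow-up is
equivalent to (a). Finally, (a) and (b) are open conditions on $u_0$, by
continuous dependence and (L2).
\end{proof}

\section{Exact order of the stabilization threshold}\label{sec:sharp}

In view of Lemma~\ref{lem:jensen}(ii), the lower bound is a question about the
linear flow: we need data of controlled $H^1$ norm for which $P_\tau u_0$ is
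large at one point. Choose Cartesian coordinates so that $0\in\partial\Om$ and
the inner normal at $0$ is $(0,1)$.

\begin{lemma}\label{lem:profile}
There is $A=A(\Om)>0$ such that, for each $L\ge0$, some $\psi_L\in H^1(\Om)$
satisfies
\[
 \ave{\psi_L}=0,\qquad
 \|\psi_L\|_{H^1}^2\le16\pi L+A,\qquad
 (P_{e^{-2L}}\psi_L)(0)\ge4L-A .
\]
\end{lemma}

\begin{proof}
Let $\rho=e^{-L}$ and $D=\operatorname{diam}\Om$, and set
\[
 v(x)=-4\log(\rho+|x|),\qquad\psi_L=v-\ave v .
\]
On $\Om$ we have $|x|\le\rho+|x|\le1+D$, so $\|v\|_2+|\ave v|\le C$.

Since the boundary is smooth, $\Om\subset\{x_2>-C|x|^2\}$. This holds near $0$
by Taylor's formula, and elsewhere after enlarging $C$. Hence
$\Om\cap\{|x|=r\}$ has length at most $\pi r+Cr^2$, and
\[
 \|\nabla v\|_2^2\le16\int_0^D\frac{\pi r+Cr^2}{(\rho+r)^2}\,dr
 \le16\pi\log\frac{\rho+D}{\rho}+C\le16\pi L+C .
\]

Finally, $v(y)=4L-4\log(1+|y|/\rho)\ge4L-4|y|/\rho$. By \eqref{eq:gauss} and
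the substitution $y=\rho z$,
\[
 (P_{\rho^2}v)(0)\ge4L-4K\int_{\R^2}|z|\,e^{-|z|^2/K}\,dz=4L-C .
\]
Subtracting $\ave v$ changes only the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:upper} gives finiteness and the upper bound. For $R>0$ and
$L\ge0$, put
\[
 u_0=\frac{R\,\psi_L}{\sqrt{16\pi L+A}},\qquad
 h=\frac{R\,(4L-A)}{\sqrt{16\pi L+A}} .
\]
By Lemma~\ref{lem:profile}, $u_0\in\mathcal A(R,\delta)$ for every
$\delta\in(0,\xi_a)$, and $(P_{e^{-2L}}u_0)(0)\ge h$. If $h\ge h_a$, then
Lemma~\ref{lem:jensen}(ii) gives blow-up for every $\eps<e^{h-2L}/2$. Thus
\begin{equation}\label{eq:lower}
 \eunif(R,\delta)\ge\tfrac12e^{h-2L}\qquad\text{whenever }h\ge h_a .
\end{equation}

For fixed $R$, we have $h\to\infty$ as $L\to\infty$. So $\eunif(R,\delta)$ has
a positive lower bound independent of $\delta$.

For $R\ge R_0(a,\Om)$, with $R_0$ large, choose $L=(R^2-A)/(16\pi)$. Then
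$h=4L-A\ge h_a$, and \eqref{eq:lower} becomes
\[
 \eunif(R,\delta)\ge\tfrac12e^{2L-A}
 =\tfrac12e^{-A-A/(8\pi)}\,e^{R^2/(8\pi)} .
\]
For $1\le R\le R_0$, use $\eunif(R,\delta)\ge\eunif(1,\delta)$ and decrease
the constant. This proves \eqref{eq:two-sided}, and the asymptotic formula
follows on taking logarithms.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Both bounds in \eqref{eq:two-sided} are read from the single function
$s\mapsto\exp(\max P_su_0)$. Its integral controls the diffusivity that
suffices for homogenization. Wherever it is large, its product with $s/2$ is a
diffusivity below which the solution blows up. On $\mathcal A(R,\delta)$ the
worst cases of these two quantities have the same order, which is why no power
of $R$ is lost.

Two questions remain. We do not know whether $e^{-R^2/(8\pi)}\eunif(R,\delta)$
converges as $R\to\infty$. Also, the proof gives $C_\delta\le C\delta^{-2}$,
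which we have not tried to optimize. Some growth as $\delta\downarrow0$ is
unavoidable by \cite[Section~3]{Seo}, and it would be interesting to find the
exact rate.

\end{document}
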